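\documentclass[10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage{hyperref}
\usepackage[left=4cm, right=4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\sq}{\mathfrak{s}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[A short proof for the Davenport constant of a box]
{A short proof of the bounds for the Davenport constant of a box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11B75; Secondary: 11B30, 52A40}
\keywords{Box, Davenport constant, minimal zero-sum sequence, Steinitz lemma}

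\begin{abstract}
For $X \subseteq \ZZ^d$, the Davenport constant $\DD(X)$ is the supremum of the
lengths of the minimal zero-sum sequences over $X$. Plagne and Tringali
estimated it when $X$ is a box, relying on two refinements of the Steinitz
lemma. We give a short self-contained proof of their estimates. All the upper
bounds come from one elementary lemma, which yields the slightly stronger
inequality $\DD(\llb -m,m\rrb^d) \le 2dm\,(2(d-1)m+1)^{d-1}$. All the lower
bounds come from one divisibility relation.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a subset of an abelian group. A \emph{sequence} over $X$ is a finite
unordered list $\sq = x_1 \cdots x_n$ of elements of $X$. The integer $n$ is its
\emph{length}, and $x^c$ stands for $c$ copies of $x$. We call $\sq$ a
\emph{zero-sum sequence} if $x_1+\cdots+x_n=0$, and a \emph{minimal} one if,
moreover, $n \ge 1$ and no non-empty proper subsequence has sum zero. The
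\emph{Davenport constant} $\DD(X)$ is the supremum of the lengths of the minimal
zero-sum sequences over $X$, or $0$ if there are none. We put
$\llb a,b\rrb = [a,b]\cap\ZZ$, and a product of such sets is called a \emph{box}.

Motivated by direct-sum decompositions of modules, Baeth and Geroldinger
\cite{BG} raised the problem of estimating the Davenport constant of a box. The
main result of Plagne and Tringali \cite[Theorems 4 and 5]{PT}, recalled in full
in Section \ref{sec:results}, gives in particular
\begin{equation}
\label{eq:PT}
(2m-1)^d \le \DD(\llb -m,m\rrb^d) \le
\left(2\left(d+\frac1d-1\right)m+1\right)^d,
\end{equation}
with the better upper bound $(2m+1)(4m+1)$ when $d=2$.

The principle behind the upper bounds is found in the work of Diaconis, Graham
and Sturmfels \cite{DGS}; see also \cite{Lam} for $d=1$. However a minimal
zero-sum sequence is ordered, its partial sums are distinct, so one looks for an
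ordering that keeps them in a small region. Such orderings exist by a lemma of
Steinitz \cite{St}. The well-known short argument of Grinberg and Sevast'yanov
\cite{GS} keeps the partial sums in the $d$-th dilate of the box. This gives
$(2dm+1)^d$, which is weaker than \eqref{eq:PT} for every $d \ge 2$.

To do better, the proof in \cite{PT} quotes two finer theorems. The first allows
the dilation factor $d-1+1/d$. It was stated by Banaszczyk
\cite[Remark 3]{Ban} and proved by Sevast'yanov \cite{Sev}; the history is told
in \cite{AH}. The second, also due to Banaszczyk, confines the partial sums of
plane vectors to a rectangle (see \cite[Subsection 6.1]{PT}). Sets of integers
are handled by a third, greedy, rearrangement. As for the lower bounds, they are
obtained from two constructions, for $m=1$ and for $m\ge2$, each shown to be
minimal by an induction.

More is now known in certain ranges. Girard and Plagne have determined the
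Davenport constant of every interval \cite{GP2}, proved that
$\DD(\llb -m,m\rrb^2) \le \frac{5\pi}{2}m^2+O(m)$ using the Steinitz constant of
the disc \cite{GP1}, and improved the lower bounds for $d=2,3$ \cite{GP3}.
Kuhlmann, Oertel and Wengiel \cite{KOW} study large dimensions. They also observe
that the Euclidean Steinitz estimate of \cite{OAI} would give the upper bound
$(Cm\sqrt d)^d$ for an absolute constant $C$. None of these results gives the
explicit upper bounds of \cite{PT} for all $d$ and $m$.

The aim of this note is to prove the bounds of \cite{PT} for boxes and for sets
of integers, in all dimensions at once and without quoting any rearrangement
theorem. We do not consider the inverse theorems of \cite{PT}, nor its results on
products with a finite group.

\section{New results}
\label{sec:results}

All our upper bounds are consequences of the following one, in which the box need
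not be symmetric.

\begin{theorem}
\label{th:upper}
Let $d \ge 1$ and, for $1 \le j \le d$, let $a_j \le 0 \le b_j$ be integers with
$w_j = b_j-a_j \ge 1$. Then
$$
\DD\big(\llb a_1,b_1\rrb \times\cdots\times \llb a_d,b_d\rrb\big)
\le d\,w_1 \prod_{j=2}^d \big((d-1)w_j+1\big).
$$
\end{theorem}

The lower bounds have a common source as well.

\begin{theorem}
\label{th:lower}
Let $d\ge1$ and let $a$ and $b$ be coprime positive integers. Then
$$
\DD\big(\{-b,0,a\}^d\big) \ge (a+b)^d.
$$
\end{theorem}

The three corollaries below are, in this order, Theorems 1, 4 and 5 of \cite{PT}.
The first deals with dimension one, where $\diam(X)=\sup_{x,y\in X}|x-y|$.

\begin{corollary}
\label{cor:line}
Let $X \subseteq \ZZ$ be non-empty. If $X \subseteq \NN$, then $\DD(X)$ is $1$ or
$0$ according as $0$ belongs to $X$ or not. If $X$ has elements of both signs,
then
$$
\sup_{x,y\in X,\ xy<0} \frac{|x|+|y|}{\gcd(x,y)} \le \DD(X) \le \diam(X).
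$$
\end{corollary}

The second applies to all symmetric boxes.

\begin{corollary}
\label{cor:box}
For all positive integers $m_1,\dots,m_d$,
$$
\DD\big(\llb -m_1,m_1\rrb\times\cdots\times\llb -m_d,m_d\rrb\big)
\le \prod_{j=1}^d\left(2\left(d+\frac1d-1\right)m_j+1\right).
$$
\end{corollary}

The third is about hypercubes. We set $\delta_1=1$, and $\delta_m=0$ for $m\ge2$.

\begin{corollary}
\label{cor:cube}
The following hold:
\begin{enumerate}[label={\rm (\roman*)}]
\item $\DD(\llb -1,1\rrb^2)=4$;
\item $(2m-1)^2 \le \DD(\llb -m,m\rrb^2) \le (2m+1)(4m+1)$ for all $m\ge2$;
\item for all $d\ge3$ and $m\ge1$,
$$
(2m-1+\delta_m)^d \le \DD(\llb -m,m\rrb^d) \le
\left(2\left(d+\frac1d-1\right)m+1\right)^d.
$$
\end{enumerate}
\end{corollary}

Theorem \ref{th:upper} is a little stronger than the upper bounds in (ii) and
(iii). It gives $4m(2m+1)$ for $d=2$. For $d=3$ it gives $6m(4m+1)^2$, whose
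leading coefficient is $96$ instead of $(14/3)^3 = 101.6\ldots$

Let us say what is borrowed and where the saving lies. We count partial sums as
in \cite{DGS,PT}. We produce them by the method of Grinberg and Sevast'yanov
\cite{GS}, in which the terms carry weights and a term of weight zero is removed
at each step. In \cite{GS} the weighted sum stays at the origin. Here it may
slide along a segment as long as an edge of the box. This costs a single extra
observation, that \emph{such a segment cannot fit in the interior of a simplex
contained in a translate of the box}, and it replaces all three rearrangement
results used in \cite{PT}.

The idea of exchanging one of the $d$ copies of the box for a smaller convex set
is, as we recall it, already present in \cite{Sev}. For $d=2$ our region is
essentially a translate of Banaszczyk's rectangle, and coordinatewise forms of
the Steinitz lemma are also studied in \cite{SB}. We therefore claim no priority
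for Lemma \ref{lem:remove} as a statement about rearrangements: the point is
that choosing a segment makes its proof so short. Finally, the sequences used for
Theorem \ref{th:lower} are those of \cite{PT}, with general parameters. What
changes is that their minimality is read off from their length.

The note is organized as follows. Section \ref{sec:lemma} contains the lemma.
Theorems \ref{th:upper} and \ref{th:lower} are proved in Section
\ref{sec:theorems}, and the corollaries in Section \ref{sec:corollaries}.

\section{A preliminary lemma}
\label{sec:lemma}

With the notation of Theorem \ref{th:upper}, consider the real box and the
half-open segment
$$
B=[a_1,b_1]\times\cdots\times[a_d,b_d]
\qquad\text{and}\qquad
K=[0,w_1)\times\{0\}^{d-1}.
$$
Fix $x_1,\dots,x_n\in B$. A \emph{weighting} of a set $A\subseteq\llb 1,n\rrb$ is
a family $\lambda \in [0,1]^A$ such that
$$
\sum_{i\in A}\lambda_i x_i\in K,
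$$
and its \emph{deficit} is $\sum_{i\in A}(1-\lambda_i)$. We call $A$
\emph{balanced} if it has a weighting of deficit at most $d-1$.

\begin{lemma}
\label{lem:remove}
Every non-empty balanced set $A$ has an element $i$ such that $A\setminus\{i\}$
is balanced.
\end{lemma}

\begin{proof}
If $|A|\le d$, remove any element and give the others weight zero. Assume now
that $|A|>d$. If $\lambda$ is a weighting, so is $t\lambda$ for $0\le t\le1$, and
its deficit at $t=0$ is $|A|$. By continuity, $A$ has weightings of deficit
exactly $d$. Among them, choose $\lambda$ so that
$$
F=\{i\in A : 0<\lambda_i<1\}
$$
has as few elements as possible. It is enough to show that some $\lambda_i$ is
zero, since deleting this index leaves a weighting of deficit $d-1$.

Suppose that no weight is zero. Then $\lambda_i=1$ outside $F$, so
$\sum_{i\in F}(1-\lambda_i)=d$ and therefore $|F|\ge d+1$. Moreover, the family
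$(x_i)_{i\in F}$ is affinely independent. Otherwise there would be a non-zero
$\nu\in\RR^F$ with $\sum\nu_i=0$ and $\sum\nu_ix_i=0$, and moving $\lambda$ in
the direction $\nu$ until a weight in $F$ first reaches $0$ or $1$ would make $F$
smaller. Hence $|F|=d+1$ and $\sum_{i\in F}\lambda_i=1$. It follows that the
point $\sum_{i\in A}\lambda_ix_i$ of $K$ is interior to the $d$-dimensional
simplex
$$
T=\sum_{i\in A\setminus F}x_i+\conv\{x_i : i\in F\}.
$$

Since $T$ lies in a translate of $B$, the first coordinates of its interior
points lie in an open interval of length $w_1$, and no such interval contains
$[0,w_1)$. So the segment $K$ meets the boundary of $T$. Take the barycentric
coordinates of a common point as new weights on $F$. They add up to $1$, so we
have again a weighting of $A$ of deficit $d$. But one of them is zero, which
contradicts the choice of $\lambda$.
\end{proof}

\section{Proofs of Theorems \ref{th:upper} and \ref{th:lower}}
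\label{sec:theorems}

We begin with the upper bound.

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $x_1\cdots x_n$ be a minimal zero-sum sequence over the box. Giving every
index weight $1$ shows that $\llb 1,n\rrb$ is balanced. By Lemma
\ref{lem:remove}, there are balanced sets $A_n\supset\cdots\supset A_1$ with
$|A_k|=k$. The $n$ lattice points $s_k=\sum_{i\in A_k}x_i$ are distinct, because
for $k<l$ the difference $s_l-s_k$ is the sum of a non-empty proper subsequence.

Let $\lambda$ be a weighting of $A_k$ of deficit at most $d-1$. As $B$ is convex
and contains $0$,
$$
s_k=\sum_{i\in A_k}\lambda_ix_i+\sum_{i\in A_k}(1-\lambda_i)x_i
\in K+(d-1)\cdot B,
$$
where the dot denotes dilation. This last set is a product of intervals with
integer endpoints: a half-open one of length $dw_1$, and closed ones of lengths
$(d-1)w_j$ for $2\le j\le d$. It thus contains exactly
$dw_1\prod_{j=2}^d((d-1)w_j+1)$ lattice points.
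\end{proof}

We turn to the lower bound.

\begin{proof}[Proof of Theorem \ref{th:lower}]
Put $u_0=(a,\dots,a)$ and, for $1\le k\le d$,
$$
u_k=(0,\dots,0,-b,a,\dots,a),
$$
with $-b$ in position $k$. Given a sequence $u_0^{c_0}\cdots u_d^{c_d}$, write
$N_k=c_0+\cdots+c_k$. The $k$-th coordinate of its sum is $aN_{k-1}-bc_k$, so it
is a zero-sum sequence if and only if
\begin{equation}
\label{eq:rec}
bN_k=(a+b)N_{k-1}\qquad(1\le k\le d).
\end{equation}
In that case $b^dN_d=(a+b)^dN_0$, and since $\gcd(b,a+b)=1$, the length $N_d$ is
a multiple of $(a+b)^d$. Now the increasing positive integers
$N_k=b^{d-k}(a+b)^k$ satisfy \eqref{eq:rec}, and so define a zero-sum sequence of
length $(a+b)^d$. It is minimal, because its non-empty proper subsequences are
too short to have sum zero.
\end{proof}

\section{Proofs of the corollaries}
\label{sec:corollaries}

\begin{proof}[Proof of Corollary \ref{cor:line}]
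The only minimal zero-sum sequence over $\NN$ is the one-term sequence $0$, which
settles the first case. In the second, the upper bound is trivial for infinite
$X$, and for finite $X$ it follows from Theorem \ref{th:upper} applied to
$\llb\min X,\max X\rrb$. For the lower bound, let $x>0>y$ be in $X$ and put
$g=\gcd(x,y)$. Theorem \ref{th:lower} with $d=1$ gives a minimal zero-sum
sequence of length at least $(|x|+|y|)/g \ge 2$ over $\{y/g,0,x/g\}$. It cannot
contain $0$, so multiplying its terms by $g$ gives a minimal zero-sum sequence
over $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:box}]
Permute the coordinates so that $m_1$ is the least of the $m_j$. Put
$L_j=2(d-1)m_j+1$ and $r_j=2m_j/L_j$, so that $r_j\ge r_1>0$. The right-hand side
of the inequality to be proved is
$$
\prod_{j=1}^d L_j\left(1+\frac{r_j}{d}\right)
\ge (1+r_1)\prod_{j=1}^d L_j
=(2dm_1+1)\prod_{j=2}^d L_j,
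$$
by Bernoulli's inequality. This exceeds the bound $2dm_1\prod_{j=2}^dL_j$ of
Theorem \ref{th:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cube}]
The three lower bounds follow from Theorem \ref{th:lower} with $a=m$ and
$b=m-1+\delta_m$. The upper bound in (ii) follows from Theorem \ref{th:upper},
which gives $4m(2m+1)$, and the one in (iii) from Corollary \ref{cor:box}.

The upper bound in (i) is checked by hand, much as in \cite{PT}. Let $\sq$ be a
minimal zero-sum sequence over $\llb -1,1\rrb^2$ of length at least $3$. It
contains neither $0$ nor two opposite vectors. After a rotation of the square, we
may thus assume that it contains no corner other than $(1,1)$ and $(1,-1)$, and
after a reflection in the first axis, that it does not contain $(0,1)$. Nor does
it contain $(1,0)$, for the first coordinates would then force $(-1,0)$ to occur
too. If $(1,1)$ and $(1,-1)$ occur $\alpha$ and $\beta$ times respectively, then
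$(-1,0)$ occurs $\alpha+\beta$ times and $(0,-1)$ occurs $\alpha-\beta\ge0$
times. Hence
$$
\sq=\big((1,1)\cdot(1,-1)\cdot(-1,0)^2\big)^{\beta}\cdot
\big((1,1)\cdot(-1,0)\cdot(0,-1)\big)^{\alpha-\beta}.
$$
Both sequences in large parentheses have sum zero. By minimality $\sq$ is one of
them, and its length is at most $4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
G.~Ambrus and R.~Heck, \emph{A note on the Steinitz lemma}, arXiv:2505.09465.

\bibitem{BG}
N.~R. Baeth and A.~Geroldinger, \emph{Monoids of modules and arithmetic of
direct-sum decompositions}, Pacific J. Math. \textbf{271} (2014), 257--319.

\bibitem{Ban}
W.~Banaszczyk, \emph{The Steinitz constant of the plane}, J. Reine Angew. Math.
\textbf{373} (1987), 218--220.

\bibitem{DGS}
P.~Diaconis, R.~L. Graham and B.~Sturmfels, \emph{Primitive partition
identities}, in: Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2, J\'anos Bolyai
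Math. Soc., Budapest, 1996, 173--192.

\bibitem{GP1}
B.~Girard and A.~Plagne, \emph{The Davenport constant of balls and boxes},
arXiv:2510.20412.

\bibitem{GP2}
B.~Girard and A.~Plagne, \emph{The Davenport constant of an interval: a proof
that $\mathsf{D}=\chi$}, arXiv:2601.07950.

\bibitem{GP3}
B.~Girard and A.~Plagne, \emph{The Davenport constant of low-dimensional boxes},
arXiv:2610.16562.

\bibitem{GS}
V.~S. Grinberg and S.~V. Sevast'yanov, \emph{Value of the Steinitz constant},
Funct. Anal. Appl. \textbf{14} (1980), 125--126.

\bibitem{KOW}
S.~Kuhlmann, T.~Oertel and N.~Wengiel, \emph{Davenport constants of
high-dimensional integer sets}, arXiv:2611.14140.

\bibitem{Lam}
J.-L. Lambert, \emph{Une borne pour les g\'en\'erateurs des solutions enti\`eres
positives d'une \'equation diophantienne lin\'eaire}, C. R. Acad. Sci. Paris
S\'er. I Math. \textbf{305} (1987), 39--40.

\bibitem{OAI}
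OpenAI, \emph{The Euclidean Steinitz--Bergstr\"om theorem}, preprint, September
2026, \url{https://github.com/openai/math}.

\bibitem{PT}
A.~Plagne and S.~Tringali, \emph{The Davenport constant of a box}, Acta Arith.
\textbf{171} (2015), 197--219.

\bibitem{Sev}
S.~V. Sevast'yanov, \emph{On the compact summation of vectors} (in Russian),
Diskret. Mat. \textbf{3} (1991), no.~3, 66--72.

\bibitem{SB}
S.~V. Sevast'yanov and W.~Banaszczyk, \emph{To the Steinitz lemma in coordinate
form}, Discrete Math. \textbf{169} (1997), 145--152.

\bibitem{St}
E.~Steinitz, \emph{Bedingt konvergente Reihen und konvexe Systeme}, J. Reine
Angew. Math. \textbf{143} (1913), 128--176.

\end{thebibliography}

\end{document}
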